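# Least area minimal hypersurfaces by replacement in small balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet and Rosenberg proved that a closed oriented Riemannian manifold of dimension 3 to 7 contains a minimal hypersurface of least area, and that every such hypersurface is stable or is a min-max hypersurface of index one. We give a short proof of their full theorem. We build the required sweepouts by repeatedly minimizing perimeter in small balls. This replaces both the second min-max theory and the discretization theorem in the original proof. One argument covers orientable and non-orientable hypersurfaces.

## 1. Introduction

Let $M$ be a closed connected oriented Riemannian manifold of dimension $n+1$, with $2\le n\le 6$. A *minimal hypersurface* is always smooth, closed, connected and embedded. It is orientable exactly when it is two-sided. Put $\hat\Sigma=\Sigma$ if $\Sigma$ is two-sided, and let $\hat\Sigma$ be the orientable double cover if $\Sigma$ is one-sided. Writing $|\cdot|$ for area, define
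$$\mathcal A_1=\inf\{|\hat\Sigma| : \Sigma\subset M\text{ a minimal hypersurface}\}.$$
Let $W$ be the Almgren–Pitts width of the fundamental class, recalled in Section 2. The main theorem of [MR] is the following.

**Theorem A (Mazet–Rosenberg).** *The infimum $\mathcal A_1$ is attained. Every minimal hypersurface $\Sigma$ with $|\hat\Sigma|=\mathcal A_1$ is of one of these types.*

1. *$\Sigma$ is orientable, has index $1$ and area $W$, and is a min-max hypersurface associated to the fundamental class.*
2. *$\Sigma$ is orientable and stable.*
3. *$\Sigma$ is non-orientable and stable, and $\hat\Sigma$ has index $0$ or $1$. If this index is $1$, then $2|\Sigma|=W$.*

### Previous proofs

The difficulty is to realize an unstable minimal hypersurface of small area as the largest slice of a sweepout. Building on Marques–Neves [MN1] and Zhou [Z1], Mazet and Rosenberg do this by contradiction. They apply a second min-max theory, that of De Lellis–Tasnady [DT] in Zhou's version with boundary, on each side of the hypersurface. They exclude its output by a case analysis. They then transfer the sweepout to the Almgren–Pitts setting with the discretization theorem of [MN2, Z1].

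Song [So] extended the method to immersed competitors. Marques and Neves [MN3, Propositions 3.2 and 3.3] recently proved the key width inequality in a form that allows boundary, under a nondegeneracy assumption on the metric. Their proof also uses a second min-max argument, together with index estimates, bumpy metrics and Sharp's compactness theorem. In the one-sided case they obtain a strict inequality from the catenoid estimate of Ketover–Marques–Neves [KMN].

### What is new

The contribution of this paper is a direct construction of the sweepout. It changes the proof as follows.

| In [MR] | Here |
|---|---|
| Continuous min-max theory with boundary, and a case analysis of its output | Repeated minimization in small balls (Lemma 2) |
| The discretization theorem | Not needed, since each step is already small in mass (Lemmas 1 and 3) |
| Minimization modulo 2, and cutting $M$ open | Not needed |
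| Separate index arguments for one-sided and two-sided hypersurfaces | One argument (Proposition 4) |

Apart from textbook facts on perimeter, every result we quote is also an external input of [MR]. No lemma of [MR] is used. The min-max theorem enters once, to supply one minimal hypersurface with $|\hat\Sigma|\le W$. Section 7, which is not needed for Theorem A, shows without the catenoid estimate that index $1$ never occurs in type 3.

### Sources of ideas

The plan follows the work of Calabi and Cao on closed geodesics [CC]. Song [So] notes that the second min-max argument stands in for Birkhoff's curve shortening process, for want of an analogue for hypersurfaces. Lemma 2 is such an analogue for outward minimizing sets.

Successive replacement in balls goes back to Poincaré's balayage and was used for surfaces by Hass and Scott [HS]. The preservation of outward minimality is adapted from time-discrete mean curvature flow [Sp, DL]. The use of the first two eigenfunctions comes from [MN1, Z1, MR].

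## 2. The results we quote

**(Q1) Perimeter** [Ma, Chapters 12 and 15]. Sets of finite perimeter are identified up to null sets. We write $P(E;\cdot)$ for the perimeter measure, $P(E)$ for its total mass, and $\partial E$ for its support. The measure $P(E;\cdot)$ is the mass measure of the integral cycle $\partial[E]$, and it is at most the restriction of $\mathcal H^n$ to $\partial E$. Perimeter is lower semicontinuous in $L^1$, and sets of uniformly bounded perimeter are precompact in $L^1$. Moreover,
$$P(E\cap F;\cdot)+P(E\cup F;\cdot)\le P(E;\cdot)+P(F;\cdot).\tag{1}$$

**(Q2) Local minimizers** [Ma, Theorems 21.14 and 28.1], [Si, §§34 and 37]. We say that $E$ *minimizes* in an open set $B$ if $P(E)\le P(G)$ whenever $E\triangle G\Subset B$. In that case $\partial E\cap B$ is smooth and embedded, has zero mean curvature, and has $E$ on one side. If sets $E_k$ minimize in $B$ and $E_k\to E$ in $L^1$, then $E$ minimizes in $B$. Every limit in $B$ of points $x_k\in\partial E_k$ then lies in $\partial E$.

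**(Q3) Homology** [F, 5.1.6 and 5.4.15], [Si, §37]. Every nonzero class in $H_n(M;\mathbb Z)$ contains a cycle of least mass. This cycle is a sum of disjoint oriented stable minimal hypersurfaces with positive integer multiplicities.

**(Q4) Stable compactness** [SS]; see also [DT, Theorem 1.3]. Let $\Sigma_k$ be minimal hypersurfaces of bounded area with each $\hat\Sigma_k$ stable. Then a subsequence converges smoothly, with some finite multiplicity $m\ge1$, to a minimal hypersurface.

**The width.** We use the definitions of Pitts [P, §4], as in [MR]. A *loop* is a sequence $T_0,\dots,T_N$ of integral $n$-cycles with $T_0=T_N=0$ and $N$ a power of $3$. It is viewed as a map on the grid $\{j/N\}\subset[0,1]$. One refines it to a finer triadic grid by giving each new point the value at the nearest old point.

Two loops are *$\delta$-homotopic* if, after refinement, they are the first and last rows of a square array of cycles with two properties:

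- the first and last columns vanish;
- the difference of any two horizontally or vertically adjacent entries has mass at most $\delta$.

Consider a sequence of loops of uniformly bounded mass in which the $i$-th loop is $\delta_i$-homotopic to the next, with $\delta_i\to0$. The Almgren–Pitts isomorphism assigns to it a class in $H_{n+1}(M;\mathbb Z)$ as follows ([A, §3], [P, 4.6]; see also [Z2]). In the $i$-th loop, for large $i$, write $T_{j+1}-T_j=\partial R_j$ with $R_j$ of least mass, and take $\sum_jR_j$. The sequence is a *sweepout* if this class is $[M]$.

For a sweepout, $\mathbf L$ denotes the upper limit, as $i\to\infty$, of the largest mass in the $i$-th loop. The width is $W=\inf\mathbf L$.

Take a sweepout with $\mathbf L=W$, and choose one entry from each loop of a subsequence, with masses tending to $W$. If these entries converge as varifolds and the support of the limit is a minimal hypersurface $\Sigma$, then $\Sigma$ is called a *min-max hypersurface associated to the fundamental class*.

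**(Q5) The min-max theorem** [P, SS]. There are disjoint minimal hypersurfaces $S_i$ and positive integers $m_i$ with $0<W=\sum m_i|S_i|$. By [Z1, Proposition 6.1], $m_i$ is even when $S_i$ is one-sided. In particular, $|\hat S_1|\le W$.

## 3. Chains of small moves

Call a set $E$ of finite perimeter *$C$-tame* if
$$P(E;B_\rho(x))\le C\rho^n\quad\text{for all }x\in M,\ \rho>0.$$
An *$r$-move* changes a set only inside one ball of radius $r$.

**Definition.** Write $E\sim_LF$ if there is a constant $C$ with the following property. For every $r>0$ there is a finite chain of $C$-tame sets from $E$ to $F$, all of perimeter at most $L+r$, in which consecutive sets differ by an $r$-move.

It suffices to check this for small $r$. The relation is symmetric and transitive. It is preserved by taking complements and by increasing $L$.

**Lemma 1.** *If $\emptyset\sim_LM$, then $W\le L$. If $\emptyset\sim_WE\sim_WM$ and $\partial E$ is a minimal hypersurface of area $W$, then $\partial E$ is a min-max hypersurface associated to the fundamental class.*

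*Proof.* For each $i$, take a chain from $\emptyset$ to $M$ with $r=1/i$. Repeat terms so that the number of steps is a power of $3$. The boundaries of its sets form a loop. We claim that these loops form a sweepout.

Let $(E_j)_{j=0}^N$ and $(F_j)_{j=0}^N$ be the $i$-th and $(i+1)$-st chains, refined to a common grid. Both proceed by $r$-moves with $r=1/i$. Put $E_j=F_j=\emptyset$ for $j<0$, write $x^+=\max(x,0)$, and define
$$G_{k,j}=E_{j-(2k-N)^+}\cup F_{j-(N-2k)^+},\qquad 0\le k,j\le N.$$
Then $G_{0,j}=E_j$, $G_{N,j}=F_j$, $G_{k,0}=\emptyset$ and $G_{k,N}=M$.

Adjacent entries are joined by at most two $r$-moves through sets of the form $E_a\cup F_b$. These sets are $2C$-tame by (1). If two $2C$-tame sets differ by an $r$-move, their boundary cycles agree outside a closed ball of radius $r$, so the difference has mass at most $4C(2r)^n$. Hence the cycles $\partial[G_{k,j}]$ form a $\delta_i$-homotopy with $\delta_i=8C(2/i)^n\to0$.

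For large $i$, the current $R_j=[E_{j+1}]-[E_j]$ has mass less than $\frac12\operatorname{vol}M$. It is therefore the filling of least mass, because any two fillings differ by an integer multiple of $[M]$. Since $\sum_jR_j=[M]$, we have a sweepout with $\mathbf L\le L$.

For the second statement, choose every chain to pass through $E$. Then $\mathbf L=W$, and we select the entry $\partial[E]$ from every loop. ∎

## 4. Shrinking an outward minimizing set

A set $E\subset U$ of finite perimeter is *outward minimizing in $U$* if $P(E)\le P(G)$ whenever $E\subset G\subset U$. For such a set, (1) gives
$$P(G\cap E)\le P(G)+P(E)-P(G\cup E)\le P(G)\quad\text{for all }G\subset U.\tag{2}$$

**Lemma 2.** *Let $E\ne M$ be a compact set that is outward minimizing in an open set $U\supset E$. Then $E\sim_{P(E)}\emptyset$, or there is a two-sided stable minimal hypersurface of area at most $P(E)$.*

*Proof.* We may assume $E\neq\emptyset$. Choose $r_0>0$ and $C_0$ so that each ball of radius $\rho\le r_0$ has perimeter at most $C_0\rho^n$, and lies in $U$ if it meets $E$.

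Fix $r<r_0$. Take open balls $B_1,\dots,B_m$ of radius $r$, centred in $E$, whose concentric balls of radius $r/2$ cover $E$. Extend the list periodically by $B_{k+m}=B_k$. Set $E_0=E$, and let $E_k$ have least perimeter among the sets $F$ with
$$E_{k-1}\setminus B_k\subset F\subset E_{k-1}.$$
A minimizer exists by (Q1). The sets $E_k$ decrease, their perimeters do not increase, and each step is an $r$-move.

*Each $E_k$ is outward minimizing in $U$ and minimizes in $B_k$.* Suppose that $E_{k-1}$ is outward minimizing in $U$, and let $E_{k-1}\setminus B_k\subset G\subset U$. Then $G\cap E_{k-1}$ is a competitor in the definition of $E_k$, so (2) gives
$$P(E_k)\le P(G\cap E_{k-1})\le P(G).$$
This applies when $E_k\subset G\subset U$, and also when $G\triangle E_k\subset B_k$. Both assertions follow by induction.

*The sets $E_k$ are $C$-tame, with $C$ independent of $k$ and $r$.* Let $B$ be an open ball of radius $\rho\le r_0$. If $B$ misses $E$, then $P(E_k;B)=0$. Otherwise $B\subset U$, and outward minimality and (1) give
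$$P(E_k)\le P(E_k\cup B)\le P(E_k;M\setminus B)+P(B).$$
Thus $P(E_k;B)\le C_0\rho^n$. For larger balls use $P(E_k)\le P(E)$. So $C=\max(C_0,P(E)r_0^{-n})$ works.

*The limit.* The sets $E_k$ converge in $L^1$ to $E_\infty=\bigcap_kE_k$, and $P(E_\infty)\le P(E)$. By (Q2), applied along $k\equiv j\pmod m$, the set $E_\infty$ minimizes in each $B_j$. These balls cover $E$, which contains $\partial E_\infty$. Hence $\partial E_\infty$ is a finite, possibly empty, disjoint union of two-sided minimal hypersurfaces.

The limit is also outward minimizing in $U$. Indeed, if $E_\infty\subset G\subset U$, then $G\cap E_k\to E_\infty$, and (2) gives
$$P(E_\infty)\le\liminf_k P(G\cap E_k)\le P(G).$$

Suppose $\partial E_\infty$ has a component $S$. The first Jacobi eigenfunction of $S$ can be taken positive, so it generates an outward variation of $E_\infty$. This variation cannot decrease area, so the first eigenvalue is nonnegative. Thus $S$ is stable and $|S|\le P(E)$, which is the second alternative.

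Suppose instead that $\partial E_\infty=\emptyset$. Since $M$ is connected and $E\ne M$, we have $E_\infty=\emptyset$. Fix $j$. By (Q2), for large $k\equiv j\pmod m$ the boundary $\partial E_k$ misses the ball of radius $r/2$ concentric with $B_j$. So $E_k$ is either null or of full measure in that ball. Since $\operatorname{vol}E_k\to0$, it is eventually null there. These balls cover $E$ and the sets decrease, so $E_k=\emptyset$ for some finite $k$.

If the second alternative fails, we therefore obtain a finite chain from $E$ to $\emptyset$ for every $r<r_0$. Hence $E\sim_{P(E)}\emptyset$. ∎

## 5. Crossing an unstable hypersurface

Let $\Sigma$ be a minimal hypersurface that separates $M$ or is one-sided. Choose a unit normal $\nu$ along $\hat\Sigma$. For small $\tau>0$, the map
$$X(p,s)=\exp_p(s\nu(p)),\qquad p\in\hat\Sigma,\quad |s|<2\tau,$$
parametrizes a tubular neighbourhood $T$ of $\Sigma$. It is one-to-one if $\Sigma$ separates. If $\Sigma$ is one-sided, it is two-to-one, with $X(p,s)=X(\sigma p,-s)$ for the deck transformation $\sigma$.

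For a smooth function $f$ on $\hat\Sigma$ with $|f|<\tau$, let $\Gamma_f$ be the immersed graph $p\mapsto X(p,f(p))$. Let $A(f)$ be its area, counted with multiplicity. Define the open set
$$\Omega_f=\begin{cases}(\Omega\setminus T)\cup\{X(p,s):s<f(p)\}&\text{if $\Sigma$ separates},\\[2pt] \{X(p,s):-f(\sigma p)<s<f(p)\}&\text{if $\Sigma$ is one-sided}.\end{cases}$$
In the first case, $\Omega$ is the component of $M\setminus\Sigma$ with outer normal $\nu$. Two facts hold in both cases.

- The topological boundary of $\Omega_f$ lies in $\Gamma_f$, so $P(\Omega_f)\le A(f)$.
- The set $\Omega_f\triangle\Omega_g$ is covered by the normal segments from $X(p,f(p))$ to $X(p,g(p))$, over the points $p$ with $f(p)\ne g(p)$.

We write $[f,g]$ for the line segment from $f$ to $g$ in $C^\infty(\hat\Sigma)$.

**Lemma 3.** *If $|f|,|g|<\tau$ and $A\le L$ on $[f,g]$, then $\Omega_f\sim_L\Omega_g$.*

*Proof.* Fix $r>0$. Let $\psi_1,\dots,\psi_m$ be a smooth partition of unity on $\hat\Sigma$ whose supports have diameter at most $\eta$. Go from $f$ to $g$ through the functions
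$$h_{j,l}=f+\frac{j+\psi_1+\dots+\psi_l}{N}(g-f),\qquad 0\le j<N,\quad 0\le l\le m,$$
in lexicographic order. They lie pointwise between $f$ and $g$. For a fixed partition, they are within $O(1/N)$ of $[f,g]$ in $C^1$. So for large $N$,
$$A(h_{j,l})\le L+r,\qquad \|h_{j,l}\|_{C^1}\le \|f\|_{C^1}+\|g\|_{C^1}+1.$$

By this $C^1$ bound, each graph has area at most $C\rho^n$ in every ball of radius $\rho$, with $C$ independent of $r$. Thus the sets $\Omega_{h_{j,l}}$ are $C$-tame.

Consecutive functions differ by at most $2\tau/N$, and only on the support of one $\psi_l$. So consecutive sets differ in a set of diameter at most $C'(\eta+1/N)$, with $C'$ independent of $\eta$ and $N$. Choosing first $\eta$ small and then $N$ large makes every step an $r$-move. ∎

**Proposition 4.** *Let $\Sigma$ be any minimal hypersurface with $\hat\Sigma$ unstable, and put $a=|\hat\Sigma|$. Suppose that no two-sided stable minimal hypersurface has area less than $a$. Then $W\le a$.*

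*If $W=a$, then $\hat\Sigma$ has index $1$. If in addition $\Sigma$ is two-sided, it is a min-max hypersurface associated to the fundamental class.*

*Proof.* Suppose first that $\Sigma$ is two-sided and does not separate. Then some closed curve crosses it exactly once, so its integral homology class is nonzero. Being unstable, $\Sigma$ does not minimize mass in this class. So (Q3) gives a two-sided stable minimal hypersurface of area less than $a$, contrary to the hypothesis. Hence $\Sigma$ separates or is one-sided, and the sets $\Omega_f$ are defined.

Write $E\approx F$ if $E\sim_LF$ for some $L<a$. Let
$$Q(f)=\int_{\hat\Sigma}|\nabla f|^2-\big(|\mathrm{II}|^2+\operatorname{Ric}(\nu,\nu)\big)f^2$$
be the second variation of area. Uniformly for $f$ in any fixed segment,
$$A(tf)=a+\tfrac12t^2Q(f)+O(|t|^3).\tag{3}$$
Lemma 3 therefore gives
$$Q<0\text{ on }[f,g]\quad\Longrightarrow\quad \Omega_{tf}\approx\Omega_{tg}\ \text{ for all small }t>0.\tag{4}$$
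Let $u>0$ be a first eigenfunction of $Q$, with eigenvalue $\lambda<0$. In the one-sided case $u\circ\sigma=u$, because $\lambda$ is simple and $u$ is positive.

**Step 1: for all small $t>0$, we have $\emptyset\approx\Omega_{-tu}$ and $\Omega_{tu}\approx M$.**

For small $s\ne0$, the graphs $\Gamma_{su}$ foliate a neighbourhood of $\Sigma$ with $\Sigma$ removed. Let $Y$ be the unit normal field of this foliation that points towards $\Sigma$. Its divergence is the mean curvature of the leaves. The variation formula for mean curvature gives
$$\operatorname{div}Y=-\lambda|s|u+O(s^2)>0\quad\text{on }\Gamma_{su}.$$

Put $F=M\setminus\Omega_{tu}$ and $U=M\setminus\overline{\Omega_{tu/2}}$. Then $F$ is a compact smooth domain in $U$, with outer normal $Y$. Extend $Y$ from $\overline{U\setminus F}$ to a smooth field on $M$ with $|Y|\le1$. For $F\subset G\subset U$, the divergence theorem gives
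$$P(G)\ge\int_G\operatorname{div}Y\ge\int_F\operatorname{div}Y=P(F).$$
So $F$ is outward minimizing in $U$. Also $P(F)=A(tu)<a$ by (3). The hypothesis excludes the second alternative of Lemma 2, so $F\approx\emptyset$. Taking complements gives $\Omega_{tu}\approx M$.

If $\Sigma$ separates, the same argument on the other side gives $\Omega_{-tu}\approx\emptyset$. If $\Sigma$ is one-sided, then $\Omega_{-tu}$ is already empty.

**Step 2: the width.**

By (3), $A\le a$ on $[-tu,tu]$ for small $t$. Lemma 3 and Step 1 give
$$\emptyset\approx\Omega_{-tu}\sim_a\Omega_0\sim_a\Omega_{tu}\approx M.$$
By Lemma 1, $W\le a$. If $W=a$ and $\Sigma$ is two-sided, the same lemma shows that $\Sigma=\partial\Omega_0$ is a min-max hypersurface.

**Step 3: the index.**

Suppose $\hat\Sigma$ has index at least $2$. Let $v$ be an eigenfunction orthogonal to $u$ with negative eigenvalue. Then $Q$ is negative definite on the span of $u$ and $v$, so $Q<0$ on $[-u,v]$ and on $[v,u]$. By (4) and Step 1, for small $t>0$,
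$$\emptyset\approx\Omega_{-tu}\approx\Omega_{tv}\approx\Omega_{tu}\approx M.$$
Lemma 1 gives $W<a$. So if $W=a$, the index is $1$. ∎

## 6. Proof of Theorem A

**Existence.** By (Q5), $\mathcal A_1\le|\hat S_1|\le W$. If $\mathcal A_1=W$, then $S_1$ attains the infimum.

If $\mathcal A_1<W$, take minimal hypersurfaces $\Sigma_k$ with $W>|\hat\Sigma_k|\to\mathcal A_1$. Whenever $\hat\Sigma_k$ is unstable, Proposition 4 shows that some two-sided stable minimal hypersurface has area less than $|\hat\Sigma_k|$. Replace $\Sigma_k$ by that hypersurface. We may thus assume that every $\hat\Sigma_k$ is stable.

By (Q4), a subsequence converges smoothly with multiplicity $m$ to a minimal hypersurface $\Sigma$. If $m=1$, then $\Sigma_k$ is diffeomorphic to $\Sigma$ for large $k$, so $|\hat\Sigma|=\lim|\hat\Sigma_k|=\mathcal A_1$. If $m\ge2$, then
$$|\hat\Sigma|\le m|\Sigma|=\lim|\Sigma_k|\le\mathcal A_1.$$
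In both cases $\Sigma$ attains the infimum.

**Classification.** Let $\Sigma$ be any minimal hypersurface with $|\hat\Sigma|=\mathcal A_1$. If $\hat\Sigma$ is stable, so is $\Sigma$, because its normal variations lift to $\hat\Sigma$. Then $\Sigma$ is of type 2 or 3.

If $\hat\Sigma$ is unstable, the hypothesis of Proposition 4 holds by the definition of $\mathcal A_1$. Therefore
$$W\le|\hat\Sigma|=\mathcal A_1\le W.$$
By the equality case of Proposition 4, $\hat\Sigma$ has index $1$, and $\Sigma$ is of type 1 if it is two-sided.

If $\Sigma$ is one-sided, its normal fields correspond to the $\sigma$-odd functions on $\hat\Sigma$. These are orthogonal to the first eigenfunction, which is even. Since $\hat\Sigma$ has index $1$, the form $Q$ is nonnegative on them. So $\Sigma$ is stable and $2|\Sigma|=W$, which is type 3. ∎

## 7. A complement: the double cover in type 3 is stable

The following strict inequality is known through the catenoid estimate [KMN]; see also [MN3, Proposition 3.3]. We obtain it by opening a hole of fixed size, an idea also used by Bellettini [B].

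**Proposition 5.** *If $\Sigma$ is one-sided in Proposition 4, then $W<a$. Consequently, $\hat\Sigma$ has index $0$ in type 3 of Theorem A.*

*Proof.* Since $n\ge2$, points have zero capacity. So $u$ is an $H^1$-limit of smooth functions that vanish near both preimages of a given point of $\Sigma$. Choose such a function $w$ so close to $u$ that $Q<0$ on $[w,u]$. It vanishes on the preimage of an open disc $D\subset\Sigma$. For small $t>0$, (4) and Step 1 give $\Omega_{tw}\approx\Omega_{tu}\approx M$, and (3) gives $A\le a$ on $[0,tw]$.

Apply the construction of Lemma 3 to $[0,tw]$. Every function $h$ in it vanishes over $D$. So $\Omega_h$ misses the part of $T$ over $D$, and $P(\Omega_h)\le A(h)-2|D|$. The construction thus gives
$$\emptyset=\Omega_0\sim_{a-2|D|}\Omega_{tw}.$$
Hence $\emptyset\approx M$, and $W<a$ by Lemma 1. For a hypersurface attaining $\mathcal A_1$, this would contradict $\mathcal A_1\le W$. ∎
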